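# Stability of strange quark matter: a model independent bound and strangelets in the Single Minimum Color Dielectric Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare strange quark matter with hyperons in models where quarks are confined by scalar fields. In mean field approximation we prove that bulk matter is lighter than every spherical three-quark soliton of the same flavor content, for any non-negative potential and any non-negative quark mass functions. We then derive variational bounds on finite droplets in the Single Minimum Color Dielectric Model, which had been found to exclude strangelets. For both parameter sets on which that exclusion rested, we exhibit strangelets with baryon number between 22 and 36, and strangeness fraction between 0.47 and 0.82, which lie below the published hyperon masses of the model. Heavy strangelets do so for all strangeness fractions between 1/3 and 1. A false vacuum inside hadrons is therefore not needed for metastable strangelets.

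## 1. Introduction

Droplets of quark matter containing strange quarks have long been candidates for long-lived states [1–3], and their detection in heavy ion collisions would point to a transient deconfined phase [4]. To survive strong decay, a strangelet need not be lighter than a nucleus. It has to be lighter than the hadrons which carry its baryon number $A_B$ and its strangeness. Shell effects and decay channels have been studied in detail in the MIT bag model [5, 6]. Finite droplets have also been computed with density dependent quark masses [7].

Alberico, Drago and Ratti [8] asked how far the answer depends on the confinement mechanism. They compared the energy per baryon of bulk matter, at fixed fraction $R_s$ of strange quarks, with hyperon masses obtained in the same model. They allowed 50–100 MeV for the surface energy, a figure taken from the bag model. Strangelets were found in the MIT bag and in the Double Minimum (DM) Color Dielectric Model (CDM). They were excluded in the Single Minimum (SM) version, except for a marginal case at $R_s\simeq 2/3$, which was left open. The conclusion, restated in Ref. [9], was that strangelets require a two-phase picture of hadrons. We know of no later calculation of finite strangelets in the SM model.

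In this paper we replace both steps of that analysis by inequalities. In Section 2 we show that, in mean field approximation, the sign of the gap between hyperons and bulk matter does not depend on the model. This sign is elementary in the MIT bag, and was seen numerically for particular potentials [8, 10]. In Section 3 we bound the energy of finite droplets in the SM model, surface included. This settles the case $R_s=2/3$ and reverses the exclusion.

The first result follows from a bound on a Dirac level in terms of the pressure of a Fermi gas, in the spirit of the inequalities of Keller [11] and of Lieb and Thirring [12]. The closest result known to us is that of Gontier and Van Den Bosch [13], who minimize the lowest level at fixed $L^p$ norm of a scalar potential, with $p>3$ in three dimensions. We need a different functional, and we need its constant to about ten percent. The variational formulation of soliton bags which we use has been studied by Le Treust [14].

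As in Ref. [8], we do not impose $\beta$ equilibrium and we neglect electromagnetism. Every number we obtain comes from evaluating a closed formula given in the text.

## 2. Strangelets in a general model of scalar confinement

### 2.1 Hyperons and bulk matter

Let $\phi$ be any set of real scalar fields. Let $U(\phi)\ge0$ be a continuous potential which vanishes in the vacuum, and let $m_f(\phi)\ge 0$ be the mass of flavor $f$, possibly infinite in the vacuum. The mean field energy is

$$
E=\sum_{\rm occupied}\omega+E_\nabla+E_U,\qquad E_\nabla=\frac12\int|\nabla\phi|^2d^3r,\qquad E_U=\int U(\phi)\,d^3r, \tag{1}
$$

where the $\omega$ are positive eigenvalues of $H_f=\vec\alpha\cdot\vec p+\beta\, m_f(\phi)$.

This class contains the Friedberg–Lee model [15] and the SM and DM versions of the CDM, both scaling and non-scaling. It also contains the MIT bag, where $U=B$ inside, $m_f=\infty$ outside, and $E_\nabla$ is absent.

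A baryon consists of a spherical field, tending to the vacuum at infinity and with $E_U>0$, together with $n_f$ quarks of flavor $f$ in an $s_{1/2}$ level $\omega_f$. Here $\sum_f n_f=3$. We denote its energy (1) by $M_h$.

For homogeneous matter, let $\epsilon(\rho,m)$ be the energy density of one flavor of free quarks with number density $\rho$. The corresponding pressure is

$$
P(\mu,m)=\max_{\rho\geq0}\,[\mu\rho-\epsilon(\rho,m)]=\frac{\mu^4}{4\pi^2}\,p(m/\mu),\qquad p(y)=4\int_y^1(E^2-y^2)^{3/2}dE, \tag{2}
$$

with $P=0$ for $\mu\le m$.

We define the bulk energy $e(n)$ of a flavor content $n=(n_u,n_d,n_s)$ as the infimum of $V[U(\phi)+\sum_f\epsilon(n_f/V,m_f(\phi))]$ over volume and field, allowing for coexistence of several such phases. The function $e$ is convex and homogeneous of degree one. At the given $n$ it therefore has a supporting plane, whose slopes $\mu_f$ are defined for the flavors present. Every homogeneous phase lies above this plane. Maximizing over the densities, we find

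$$
e(n)=\sum_f n_f\mu_f,\qquad U(\phi)\ge\sum_fP(\mu_f,m_f(\phi))\quad\text{for all }\phi . \tag{3}
$$

### 2.2 Stability of bulk matter

The following inequality is proved in the Appendix.

*Let $m(r)\ge0$ bind an $s_{1/2}$ level of energy $\omega>0$, and let $\mu>\omega$. Assume that $\liminf_{r\to\infty}m(r)\ge\mu$, or that the quark is enclosed by a bag wall. Then*

$$
\int P(\mu,m(r))\,d^3r>3\,(\mu-\omega). \tag{4}
$$

For a baryon the condition at infinity is automatic, since (3) gives $P(\mu_f,m_f)\le U\to0$. Let $n_{\max}$ be the largest of the $n_f$, and write $x_+=\max(x,0)$. From (3) and (4),

$$
e(n)\le\sum_fn_f\omega_f+n_{\max}\sum_f(\mu_f-\omega_f)_+<\sum_fn_f\omega_f+\frac{n_{\max}}3E_U .
$$

Hence, *for every potential and every choice of the mass functions,*

$$
\boxed{\;M_h-e(n)>E_\nabla+\Big(1-\frac{n_{\max}}{3}\Big)E_U\;\ge\;0\;} \tag{5}
$$

The $\Lambda$ exceeds bulk matter by more than $2E_U/3$, and the nucleon and the $\Xi$ by more than $E_U/3$. The $\Omega$ lies above bulk matter as well. By convexity of $e$, bulk matter is lighter than any mixture of these baryons, for all $0\le R_s\le1$.

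Large droplets approach the bulk value. Take $\phi$ constant in a box, and use trial spinors which vanish on its walls. The min–max principle for $H_f^2$ bounds the levels by $(k^2+m_f^2)^{1/2}$, where $k$ runs over the Dirichlet momenta. Joining $\phi$ to the vacuum costs only a surface term.

In the scaling SM model, where $m_f\propto1/\chi$ and $U\propto\chi^2$, the margin becomes a pure number. The dilation $\chi(r)\to\lambda\chi(r/\lambda)$ divides the levels by $\lambda$ and multiplies $E_U$ by $\lambda^5$. Applying (5) to the dilated field, with $\lambda^6=3/n_{\max}$, gives

$$
e(n)<(n_{\max}/3)^{1/6}M_h . \tag{6}
$$

Thus $e<0.833\,M_\Lambda$ and $e<0.935\,M_\Xi$ at the respective flavor contents, for all parameter values.

The constant in (4) cannot be raised to 4. Take $\mu=5\omega/4$ and a square well with $m=0$ inside and $m=\mu$ outside. The matching condition, $\hat\xi=1$ in the notation of the Appendix, gives a radius below $1.55/\omega$. The integral in (4) is then below $3.9(\mu-\omega)$.

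This example also shows that the bulk energy is not in general a lower limit for finite droplets, as Ref. [8] took it to be. Consider three flavors with $m_f=g|\phi|$ and $U=3P(\mu,m_f)$. Bulk matter costs at least $\mu$ per quark. For large $g$ the gradient energy of a slightly smoothed well is negligible, and eighteen quarks in it cost less than $18\omega+11.7(\mu-\omega)<18\mu$.

Spherical symmetry of the baryon is a real hypothesis in (5). It is the standard ansatz for bags and solitons, but Ref. [13] gives indications that non-radial scalar potentials can behave very differently. Moreover, (5) contains neither gluon exchange nor center of mass corrections.

We conclude that if a spherical hyperon is lighter than bulk matter in one of these models, the cause lies in such corrections. It cannot lie in the shape of $U$.

## 3. Strangelets in the Color Dielectric Model

We now take the hyperon masses from the literature, with the corrections they include, and treat the droplets as finite. The SM model considered in Ref. [8] has

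$$
U=\tfrac12M^2\chi^2,\qquad m_{u,d}=\frac{gf_\pi}{\chi},\qquad m_s=1.58\,m_{u,d},\qquad f_\pi=93\ {\rm MeV}. \tag{7}
$$

We measure energies in units of $E_0=(gf_\pi M)^{1/3}$, so that $U=1/(2m_u^2)$. Table I lists the parameters and baryon masses of McGovern [16], as printed in Ref. [8].

| Set | $g$ | $M$ | $E_0$ | $N$ | $\Lambda$ | $\Xi$ | $\Omega$ |
|---|---|---|---|---|---|---|---|
| I | 46.7 | 2354 | 217.04 | 1227 | 1427 | 1638 | 1866 |
| II | 107.527 | 1000 | 215.44 | 1268 | 1417 | 1691 | 1928 |

*Table I. Parameters and baryon masses, in MeV.*

Our threshold $\bar M(R_s)$ is the lower convex envelope of the four masses, placed at $R_s=0,\frac13,\frac23,1$. For set I it passes through all four. For set II it joins $\Lambda$ directly to $\Omega$, so that $\bar M(2/3)=1672.5$ MeV, which is more demanding than the $\Xi$ mass.

No set of baryons weighs less than $A_B\bar M$. Adding kaons does not help, since $\bar M$ changes by less than 256 MeV per unit of strangeness. Suppose that a droplet lies below $A_B\bar M$. Its cheapest break-up then cannot consist of ordinary hadrons alone, and so contains a multiquark state which is stable against all strong decays.

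We fill each orbital with all three colors, so the direct gluon term vanishes. We omit the exchange term, which Ref. [8] found negligible in bulk matter for these parameters. We subtract no center of mass energy from the droplets.

Our trial fields vanish beyond a finite radius. A small positive tail can be added to them, with an arbitrarily small change in all the integrals below.

### 3.1 Stability of heavy strangelets

Let $w(r)$ equal 1 for $r\le R_0$ and fall linearly to zero at $(1+\delta)R_0$. We choose $\chi\propto w$, so that $m_u(r)=m/w(r)$ with a constant $m$. Let $V$ be the volume of the droplet and $V_2=\int w^2d^3r$. Direct integration gives

$$
V_2=\frac{4\pi}3R_0^3\Big(1+\delta+\frac{\delta^2}2+\frac{\delta^3}{10}\Big),\qquad \frac V{V_2}\le(1+\delta)^2,\qquad \frac1{V_2}\int|\nabla w|^2d^3r\le G\equiv\frac3{\delta R_0^2}. \tag{8}
$$

Put $n_s=3R_s$, $n_u=n_d=\frac32(1-R_s)$ and $k_f=n_f^{1/3}k$. We use a smeared Fermi sea, a standard device of Thomas–Fermi theory [17]:

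$$
\gamma_f=w\,\Theta(k_f-|\vec p\,|)\,w\otimes 1_4 .
$$

It obeys $0\le\gamma_f\le1$. With $A_B=k^3V_2/\pi^2$, its trace is $2N_f/3$, where $N_f=n_fA_B$ is the number of quarks of flavor $f$.

The spectrum of $H_f$ is symmetric, because $\beta\gamma_5$ anticommutes with it. The mean of $\omega^2$ over the $N_f/3$ lowest positive levels is therefore the mean of the $2N_f/3$ lowest eigenvalues of $H_f^2$. This is at most ${\rm Tr}(H_f^2\gamma_f)/{\rm Tr}\,\gamma_f$.

In this trace $H_f^2$ reduces to $p^2+m_f^2(r)$, since the term containing $\nabla m_f$ is a traceless Dirac matrix. Using $\langle\omega\rangle\le\langle\omega^2\rangle^{1/2}$ and adding the field energy, we obtain

$$
\frac E{A_B}\le\sum_fn_f\sqrt{\tfrac35k_f^2+G+(1+\delta)^2\bar m_f^2}+\frac{\pi^2}{2m^2k^3}\Big(1+\frac G{M^2}\Big), \tag{9}
$$

where $\bar m_{u,d}=m$ and $\bar m_s=1.58\,m$.

Take $\delta=0.04$, $m=0.9$ and $R_0\ge30$, so that $G\le1/12$. For both parameter sets the right hand side of (9) is below the following values.

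| $k$ | $R_s=1/3$ | $R_s=2/3$ | $R_s=1$ |
|---|---|---|---|
| 1.8 | 6.510 | 7.156 | – |
| 1.6 | – | 7.222 | 8.507 |

*Table II. Upper bounds on $E/A_B$ for heavy droplets, in units of $E_0$.*

Each entry is at least 14 MeV below $\bar M$. The tightest case is $R_s=1/3$, with 1413 against 1427 MeV for set I and 1403 against 1417 MeV for set II.

At fixed $k$ the bound (9) is convex in $R_s$, since each term of the sum has the form $(c\,n_f^{8/3}+c'n_f^2)^{1/2}$. The threshold is linear on $[\frac13,\frac23]$ and on $[\frac23,1]$, so the margin persists on both intervals. By (8), $R_0=30$ corresponds to $A_B<7\times10^4$.

We conclude that for all $A_B\ge7\times10^4$ and all $1/3\le R_s\le1$, strangelets lie at least 14 MeV per baryon below the threshold. At this size the neglect of the Coulomb energy is realistic only very near the neutral composition $R_s=1/3$. That composition is among those excluded in Ref. [8].

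### 3.2 Stability of light strangelets

Heavy ion collisions call for much smaller droplets, and hence for individual levels. We choose $\chi\propto z\equiv1-r^2/R^2$ for $r<R$, so that

$$
m_f(r)=\frac{a_f}{R\,z},\qquad a_{u,d}=1.8,\qquad a_s=2.844 .
$$

The levels scale as $1/R$. If $S$ is the sum of $\omega R$ over the quarks, the energy is

$$
E=\frac SR+\frac{16\pi}{105\,a_u^2}\Big(R^5+\frac{21}{2}\frac{R^3}{M^2}\Big). \tag{10}
$$

To bound the levels we set $R=1$ and eliminate the lower component, as in the min–max principle of Talman [18, 19]. For a two-component spinor $u$ in a given partial wave, define

$$
Q_\omega[u]=\int\Big[\frac{|\vec\sigma\cdot\vec p\,u|^2}{\omega+m}+(m-\omega)|u|^2\Big]d^3r . \tag{11}
$$

The lowest eigenvalue of this form is continuous in $\omega$ and positive at $\omega=0$. Where it vanishes, its eigenfunction $u$ and $v=\vec\sigma\cdot\vec p\,u/(\omega+m)$ solve the Dirac equation. Thus $Q_\omega[u]<0$ for one trial function implies a level between $0$ and $\omega$ in that partial wave.

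We take the radial function $r^lh(r)$, with $h=z^{\nu/2}(1+dz)$. The operator $\vec\sigma\cdot\vec p$ turns it into $r^lh'$ for $j=l+\frac12$, and into $r^{l-1}[rh'+(2l+1)h]$ for $j=l-\frac12$, up to a phase.

Put $y=\omega/a$, so that $\omega+m=a(1+yz)/z$. We fix $d$ so that these derivatives contain the factor $1+yz$. Up to a positive factor, (11) then equals

$$
q=\Big\langle\frac{K(z)(1+yz)}{a^2}+(1-yz)(1+dz)^2\Big\rangle , \tag{12}
$$

where the average is over $0<z<1$ with the normalized weight $z^{\nu-1}(1-z)^{l+1/2}$. For $j=l+\frac12$,

$$
d=\frac{y\nu}{\nu+2},\qquad K=\nu^2(1-z).
$$

For $j=l-\frac12$,

$$
d=\frac{y\,(2l+1+\nu+y\nu)}{2l+3+\nu+y(\nu+2)},\qquad K=\frac{(cz-\nu)^2}{1-z},\qquad c=\frac{(2l+3+\nu)\,d}{y}.
$$

All the averages are ratios of Beta functions. Table III gives values of $\omega R$ for which $q<0$.

| Level | $1s_{1/2}$ | $1p_{3/2}$ | $1p_{1/2}$ | $1d_{5/2}$ | $1d_{3/2}$ | $1f_{7/2}$ |
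|---|---|---|---|---|---|---|
| Quarks per flavor | 6 | 12 | 6 | 18 | 12 | 24 |
| $\omega R$ for $u,d$ ($\nu=5/2$) | 3.89 | 5.16 | 5.51 | | | |
| $q$ | −0.007 | −0.011 | −0.008 | | | |
| $\omega R$ for $s$ ($\nu=4$) | 4.94 | 6.23 | 6.51 | 7.49 | 7.91 | 8.72 |
| $q$ | −0.006 | −0.004 | −0.003 | −0.007 | −0.011 | −0.003 |

*Table III. Upper bounds on the single quark levels.*

Filling these levels from left to right and using (10), we obtain Table IV.

| $(N_u,N_d,N_s)$ | $A_B$ | $R_s$ | $S$ | $R$ | I: $E/A_B$ | I: $\bar M$ | II: $E/A_B$ | II: $\bar M$ |
|---|---|---|---|---|---|---|---|---|
| (24,24,42) | 30 | 7/15 | 514.92 | 3.00 | **1505** | 1511 | **1505** | 1519 |
| (24,24,54) | 34 | 9/17 | 609.84 | 3.05 | **1528** | 1551 | **1528** | 1567 |
| (18,18,54) | 30 | 3/5 | 543.72 | 3.00 | **1574** | 1595 | **1574** | 1621 |
| (18,18,72) | 36 | 2/3 | 700.68 | 3.10 | **1621** | 1638 | **1619** | 1672 |
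| (6,6,24) | 12 | 2/3 | 190.14 | 2.50 | 1641 | 1638 | **1645** | 1672 |
| (6,6,54) | 22 | 9/11 | 419.88 | 2.85 | **1731** | 1741 | **1732** | 1788 |
| (0,0,54) | 18 | 1 | 373.20 | 2.80 | 1918 | 1866 | **1919** | 1928 |

*Table IV. Upper bounds on the energy per baryon (rounded up) and thresholds (rounded down), in MeV. The radius is in units of $1/E_0$. Bold entries are below threshold.*

The case left open in Ref. [8] is decided. At $R_s=2/3$, the droplet with $A_B=36$ is bound by at least 17 MeV per baryon for set I and 53 MeV for set II.

Binding is not confined to that fraction. For both sets it occurs at five values of $R_s$ between $7/15$ and $9/11$. For set II it also occurs at $R_s=1$, and already at $A_B=12$. (With the masses as printed, set II has larger bulk gaps at $R_s\ge2/3$ than those quoted in the conclusions of Ref. [8]. The results for set I do not depend on this.)

Optimizing the field can only lower these energies. The Coulomb energy is not included; a uniformly charged sphere suggests that it is at most a few MeV per baryon.

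We conclude that the SM model supports light metastable strangelets.

## 4. Conclusions

We have shown that, in mean field approximation, bulk quark matter is lighter than the spherical baryons of the same model, at every strangeness fraction. This holds for an arbitrary non-negative potential and arbitrary non-negative mass functions. The number of minima of the potential plays no role.

In the Single Minimum CDM we have replaced the estimated surface energy by variational bounds computed within the model. With the same parameters and hyperon masses which had led to their exclusion, strangelets lie below threshold. They do so over a wide range of $R_s$, and at baryon numbers below 40.

These are statements about the energy (1). They concern stability against strong decay, and not absolute stability. We have not controlled gluon exchange in finite droplets, which could matter for the smaller margins of Table IV. Within the approximation in which the question was posed, a two-phase picture of hadrons is not a condition for the existence of strangelets.

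## 5. Appendix

We prove (4). We set $\omega=1$ and $\mu=(1+b^2)/(1-b^2)$, with $0<b<1$. The claim becomes

$$
J(b)\equiv\int_0^\infty r^2p(m/\mu)\,dr>T(b)\equiv\frac{3\pi(\mu-1)}{\mu^4}=\frac{6\pi b^2(1-b^2)^3}{(1+b^2)^4}. \tag{13}
$$

For a given $m(r)$, $J$ is non-decreasing in $b$, and the hypothesis of (4) remains true when $b$ is lowered. The function $T$ increases up to $b=1/\sqrt7$, where it takes its maximum $81\pi/256<0.9941$.

The method is related to the variable phase approach [20]. We define a quantity $\xi(r)$ which must rise from 0 to 1 if the state is bound, and we bound from below the cost in $J$ of each increase of $\xi$.

### 5.1 Lower bounds on the pressure

With $k=\sqrt{1-y^2}$ and $L={\rm artanh}\,k$, one has

$$
p=(1-\tfrac52y^2)k+\tfrac32y^4L,\qquad p'=-6y(k-y^2L),\qquad p''=6y^2\Big(3L-\frac{k}{1-k^2}\Big).
$$

The last bracket vanishes at $k=0$, and its $k$-derivative is $(2-4k^2)/(1-k^2)^2$. Hence $p''$ changes sign once, from negative to positive as $y$ grows.

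Let $\Delta=p+\frac65y-1$. We have $\Delta(0)=0$, $\Delta'(0)>0$, $\Delta'(0.6)<0$ and $0<\Delta'(0.69)<0.009$, while $\Delta(0.69)>0.0015$. The only interior minimum of $\Delta$ thus lies in $(0.6,0.69)$, and exceeds $0.0015-0.09\times0.009>0$. Therefore $p(1-s)\ge(6s-1)/5$ for $0\le s\le1$.

Next, the ratio

$$
\frac{p(1-s)}{s^{5/2}}=4\int_0^1\lambda^{3/2}(2-2s+s\lambda)^{3/2}d\lambda
$$

decreases with $s$. Using the previous bound at $s=5/18$, we get $p(1-s)\ge\frac2{15}(18s/5)^{5/2}$ for $s\le5/18$. This curve joins the line $(6s-1)/5$ with equal slope, so together they form a convex lower bound.

For $0<s_0<s\le1$ it follows that

$$
p(1-s)\ge\frac{s-s_0}{1-s_0}\quad(s_0\ge\tfrac16),\qquad p(1-s)\ge\tfrac65(6s_0)^{3/2}(s-s_0)\quad(s_0\le\tfrac16). \tag{14}
$$

The first line lies below $(6s-1)/5$. The second is the tangent to the convex bound at $s=5s_0/3$.

### 5.2 The radial equation

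The radial components obey $u'=-(1+m)v$ and $v'+2v/r=(1-m)u$. Their ratio $t=v/u$ satisfies

$$
t'=1+t^2-m(1-t^2)-2t/r,\qquad t(0)=0 . \tag{15}
$$

For $m=0$ the regular solution is $\tau(r)=1/r-\cot r$. For $m=\mu$ the decaying solution is $t_d=D/(2r)$, where $D=1-b^2+2br$. We define

$$
\xi=t/t_d,\qquad \zeta=t_d/b>1,\qquad\theta=2br/D,\qquad s=1-m/\mu .
$$

Equation (15) becomes

$$
t_d\,\xi'=\mu(1-t^2)(s-s_0),\qquad s_0=\frac{(\mu-1)(1-\xi)(1+\xi\zeta^2)}{\mu(1-t^2)} . \tag{16}
$$

We follow the solution until $\xi$ first reaches 1. Up to that point $|t|<1$ and, for $r<\pi$, $t\le\tau$. Indeed, $t'>0$ at $t=-1$. While $|t|\le1$, comparison of (15) with the case $m=0$ gives $t\le\tau$. Finally, $\tau<1$ for $r\le1$, and $t_d<1$ for $r\ge1$.

We claim that $\sup\xi\ge1$. This is clear for a bag, where $t=1$ on the wall. Otherwise, suppose that $\sup\xi<1$. At large $r$ we then have $t\le b'$ for some $0<b'<b$. Equation (15) reads

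$$
t'=(\mu-m)(1-t^2)-(\mu+1)(b^2-t^2)-2t/r ,
$$

which is below a negative constant for $|t|\le b'$ and large $r$. So $t$ becomes negative and stays negative. Then $|u|$ increases, and the state cannot be normalized.

We also need the massless trajectory $\hat\xi(x)=2x\tau(x)/D(x)$. Its logarithmic slope is

$$
\eta(x)=\frac{d\ln\hat\xi}{d\ln x}=\eta_0(x)-\theta(x),\qquad \eta_0=x\Big(\tau+\frac1\tau\Big)-1=2+\sum_{n\ge1}\Big(\frac{2x^2}{n^2\pi^2-x^2}-\frac{2x^2}{z_n^2-x^2}\Big).
$$

Here $z_n>n\pi$ are the zeros of the spherical Bessel function $j_1$, and the sum follows from $\tau=j_1/j_0$. Thus $\eta_0-2$ is a power series with positive coefficients, beginning with $2x^2/15$. Since $\theta$ is concave, $\eta$ is convex, with $\eta(0)=2$.

Moreover, $\theta-b=b(1-b)(2x-1-b)/D$. When this is positive, $D\ge1+b$, and it is at most $b(1-b)x^2/(1+b)^2\le x^2/8$. Hence

$$
\eta\ge2-b . \tag{17}
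$$

In particular $\hat\xi$ is increasing, and we call its inverse $x(\xi)$. The inequality $t\le\tau$ implies $r\ge x(\xi)$ along the true solution.

### 5.3 The cost of increasing $\xi$

Consider a point where $0<\xi<1$ and $\xi'>0$. By (16), $0<s_0<s\le1$ there.

Suppose first that $s_0\ge1/6$. Let $\xi_0'$ be the slope which $m=0$ would give at the same $r$ and $\xi$. Equations (14) and (16) give $p\ge\xi'/\xi_0'$. From (15),

$$
\frac{\xi_0'}{r^2}=\frac2{rD}\Big[1+t^2-(1+\theta)\frac tr\Big].
$$

At fixed $\xi$, with $t=\xi t_d(r)$,

$$
r\,\partial_r\frac{\xi_0'}{r^2}=-\frac2{rD}\Big[(1+\theta)\Big(1+t^2-\frac{3t}r\Big)+(1-\theta)\Big(2t^2+\frac{\theta t}r\Big)\Big].
$$

At $r=x(\xi)$ we have $r(t+1/t)=\eta_0+1\ge3$. This quantity grows with $r$, because $t<1$ decreases. The derivative is therefore negative for $r\ge x(\xi)$, and

$$
r^2p\ge F_1(\xi)\,\xi',\qquad F_1(\xi)=\frac{x^3}{\xi\,\eta(x)}\bigg|_{x=x(\xi)},\qquad\int_0^\xi F_1=\frac{x(\xi)^3}3 . \tag{18}
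$$

Suppose next that $s_0\le1/6$. We use (14), (16) and $r^{-2}=(\mu^2-1)(\zeta-1)^2$, and obtain

$$
r^2p\ge\frac{6\cdot3^{3/2}}5\,\frac T{3\pi}\,(1+b^2)^{3/2}(1-\xi)^{3/2}\,\frac{\zeta(1+\xi\zeta^2)^{3/2}}{(\zeta-1)^2(1-t^2)^{5/2}}\;\xi' .
$$

We now apply the elementary bounds

$$
(1+\xi\zeta^2)^{3/2}\ge\frac{3^{3/2}}2\xi\zeta^2,\qquad\frac{\zeta^3}{(\zeta-1)^2}\ge\frac{27}4,\qquad\frac{\zeta^4}{(\zeta-1)^2}\ge16,
$$

together with $(1-t^2)^{-5/2}\ge\max(1,\,216\,t/5^{5/2})$ and $t=b\xi\zeta$. The result is

$$
r^2p\ge F_2(\xi)\,\xi',\qquad F_2(\xi)=11.6\,T\,(1+b^2)^{3/2}\,\xi(1-\xi)^{3/2}\max(1,\,9.15\,b\xi). \tag{19}
$$

In both cases $r^2p\ge\min(F_1,F_2)\,\xi'$, and this holds trivially where $\xi'\le0$. Since $\xi$ starts from 0 and $\sup\xi\ge1$,

$$
J(b)\ge\int_0^1\min(F_1,F_2)\,d\xi . \tag{20}
$$

The right hand side no longer depends on $m(r)$.

### 5.4 Evaluation of the bound

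*The range $b\le0.15$.* Here $\hat\xi(1.35)>1$, so $x(\xi)<1.35$. From (18) and $\eta\le\eta_0$,

$$
F_1\ge\sqrt\xi\,D^{3/2}W(x),\qquad W=\frac{(x/2\tau)^{3/2}}{\eta_0}.
$$

The function $W$ decreases, with $W(0.7)>0.843$ and $W(1.35)>0.646$, while $D$ increases with $x$. Treating $x\le0.7$ and $x\ge0.7$ separately, we find $D^{3/2}W>0.81>2.2\,T$ at $b=0.15$.

At fixed $x$, the ratio $D^{3/2}/T$ grows when $b$ is lowered, since $\partial\ln D/\partial\ln b<1$ and $d\ln T/d\ln b>3/2$. Throughout the range, therefore,

$$
\frac JT\ge\int_0^1\min\big[2.2\sqrt\xi,\ 11.6\,\xi(1-\xi)^{3/2}\big]d\xi>1.01 .
$$

In this integral the first entry is the smaller one on $[0.05,0.61]$, and the second on $[0.62,1]$.

*The range $b\ge0.15$.* For each $b$ in Table V we choose $x_1$ and set $\xi_1=\hat\xi(x_1)$. Substitution shows that $\eta(x_1)<2$, and that $\hat\xi>1$ and $\eta<2.03$ at $x=1.2+1.1b$.

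By convexity of $\eta$, the ratio $x^2/\hat\xi$ increases up to $x_1$, and $\eta<2.03$ wherever $\hat\xi\le1$. With (17) and (18) this gives

$$
F_1\le c_1\sqrt\xi\ \ (\xi\le\xi_1),\qquad F_1\ge c_2\ \ (\xi\ge\xi_1),\qquad c_1=\frac{x_1^3}{(2-b)\,\xi_1^{3/2}},\quad c_2=\frac{x_1^3}{2.03\,\xi_1}.
$$

The table also lists two numbers $\xi_a<\xi_1<\xi_b$ with these properties:

- $F_2\ge c_1\sqrt\xi$ on $[\xi_a,\xi_1]$;
- $F_2\ge F_2(\xi_b)$ on $[\xi_1,\xi_b]$;
- $F_2\le F_2(\xi_b)\le c_2$ on $[\xi_b,1]$.

Each branch of $F_2$, and of $F_2/\sqrt\xi$, has a single maximum, so these properties reduce to checks at end points and at the junction of the branches. Below $\xi_a$ we have $F_2\ge c_1\xi/\sqrt{\xi_a}$, because $F_2/\xi$ decreases there. Equation (20) now yields

$$
J(b)\ge\frac{x_1^3}3-\frac{c_1\xi_a^{3/2}}6+(\xi_b-\xi_1)F_2(\xi_b)+\int_{\xi_b}^1F_2\,d\xi . \tag{21}
$$

The last integral is elementary.

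| $b$ | $T(b)$ | $x_1$ | $\xi_1$ | $c_1$ | $c_2$ | $\xi_a$ | $\xi_b$ | $J(b)>$ |
|---|---|---|---|---|---|---|---|---|
| 0.150 | 0.3624 | 0.80 | 0.3664 | 1.248 | 0.688 | 0.125 | 0.58 | 0.447 |
| 0.170 | 0.4451 | 0.95 | 0.4955 | 1.343 | 0.852 | 0.08 | 0.58 | 0.545 |
| 0.193 | 0.5413 | 1.00 | 0.5307 | 1.431 | 0.928 | 0.06 | 0.71 | 0.629 |
| 0.214 | 0.6270 | 1.15 | 0.6711 | 1.549 | 1.116 | 0.05 | 0.74 | 0.719 |
| 0.237 | 0.7154 | 1.22 | 0.7274 | 1.660 | 1.230 | 0.04 | 0.78 | 0.793 |
| 0.259 | 0.7918 | 1.27 | 0.7619 | 1.769 | 1.324 | 0.04 | 0.81 | 0.855 |
| 0.279 | 0.8525 | 1.31 | 0.7869 | 1.871 | 1.407 | 0.04 | 0.83 | 0.909 |
| 0.300 | 0.9057 | 1.34 | 0.7994 | 1.980 | 1.483 | 0.04 | 0.84 | 0.964 |
| 0.330 | 0.9606 | 1.38 | 0.8141 | 2.142 | 1.590 | 0.04 | 0.86 | 1.03 |

*Table V. Evaluation of the bound (21).*

In each row the bound on $J$ exceeds the value of $T$ in the following row. In the last row it exceeds the maximum of $T$. Since $J$ is non-decreasing in $b$, and $T$ increases over the tabulated range, (13) holds for all $b\ge0.15$. This completes the proof of (4).

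## References

[1] A.R. Bodmer, Phys. Rev. D 4, 1601 (1971).

[2] E. Witten, Phys. Rev. D 30, 272 (1984).

[3] E. Farhi and R.L. Jaffe, Phys. Rev. D 30, 2379 (1984).

[4] C. Greiner, D.-H. Rischke, H. Stöcker and P. Koch, Phys. Rev. D 38, 2797 (1988).

[5] J. Madsen, *Shell model versus liquid drop model for strangelets*, hep-ph/9407314.

[6] J. Schaffner-Bielich, C. Greiner, A. Diener and H. Stöcker, Phys. Rev. C 55, 3038 (1997).

[7] C.-J. Xia et al., *Interface effects of strange quark matter with density dependent quark masses*, arXiv:1808.07655.

[8] W.M. Alberico, A. Drago and C. Ratti, Nucl. Phys. A 706, 143 (2002). We refer to the preprint hep-ph/0110091.

[9] W.M. Alberico and C. Ratti, *Stability of strange quark matter: model dependence*, hep-ph/0209184.

[10] A. Drago, M. Fiolhais and U. Tambini, Nucl. Phys. A 588, 801 (1995); V. Barone and A. Drago, J. Phys. G 21, 1317 (1995).

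[11] J.B. Keller, J. Math. Phys. 2, 262 (1961).

[12] E.H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.

[13] D. Gontier and H. Van Den Bosch, *The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials*, arXiv:2610.36240.

[14] L. Le Treust, *A variational study of some hadron bag models*, arXiv:1207.1017.

[15] R. Friedberg and T.D. Lee, Phys. Rev. D 15, 1694 (1977).

[16] J.A. McGovern, Nucl. Phys. A 533, 553 (1991).

[17] E.H. Lieb, Rev. Mod. Phys. 53, 603 (1981).

[18] J.D. Talman, Phys. Rev. Lett. 57, 1091 (1986).

[19] J. Dolbeault, M.J. Esteban and E. Séré, J. Funct. Anal. 174, 208 (2000).

[20] F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic Press, 1967).
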